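\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Minimum Fast-Decoding Complexity of Space-Time Block Codes with Non-Vanishing Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $M\times M$ space-time block code carrying $K$ real symbols from $q$-PAM can be maximum-likelihood (ML) decoded with $q^K$ metric evaluations. Fast-decodable codes lower the exponent $K$ by making groups of weight matrices orthogonal. How far it can be lowered without losing the non-vanishing determinant (NVD) property has been an open problem. The known lower bounds are $M^2+1$ at full rate ($K=2M^2$), and $\lceil K/4\rceil$ for codes from division algebras. In this paper, we prove that the minimum exponent of an NVD code is $K-\frac{3M}{2}$ for even $M$ and $K-M$ for odd $M$, at every rate of at least one. For the larger class of decoders based on the generalized distributive law, we prove that the minimum is $K-2M$ for even $M$, at every rate of at least two. For even $M$, both minima are attained by explicit codes built from layers of repeated Alamouti blocks. In particular, we obtain a rate-two NVD code for four antennas whose ML decoding complexity is $O(Q^4)$ with square $Q$-QAM, against $O(Q^{4.5})$ for the Srinath-Rajan code.
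\end{abstract}

\section{Introduction}\label{sec1}
The design of space-time block codes (STBCs) involves a conflict between reliability and decoding effort. A code has the non-vanishing determinant (NVD) property if the determinants of its codeword differences stay bounded away from zero as the constellation grows. Full-rate NVD codes achieve the optimal diversity-multiplexing tradeoff \cite{EKP}, but their symbols interfere with each other at the receiver. A code is \emph{fast-decodable} \cite{BHV,JiR} if, once some symbols are fixed, the others split into groups that do not interfere. With $K$ real symbols from $q$-PAM, maximum-likelihood (ML) decoding then costs $O(q^{e})$ for some $e<K$. We call $e$ the \emph{decoding exponent}.

Many fast-decodable NVD codes are known. The Silver code for $M=2$ antennas has $K=8$ and $e=5$ \cite{HLR}. The Srinath-Rajan (S-R) code for $M=4$ has $K=16$ and $e=10$ \cite{SrR1,SrR2}. Further families were obtained from division algebras in \cite{VHO,MaO,SrR2}. In all these constructions the saving $K-e$ is at most linear in $M$.

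The known limits leave room for far larger savings. Berhuy, Markin and Sethuraman \cite{BMS} proved that $e\geq M^2+1$ when $K=2M^2$, and that $e\geq\lceil K/4\rceil$ for codes from division algebras. These are the strongest bounds known to us. Moreover, if the NVD property is not required, a saving of $\frac{M^2}{4}+1$ is possible \cite{NaR2}. Natarajan and Rajan \cite{NaR1} also showed that fast decoding is a special case of decoding by the generalized distributive law (GDL), which could conceivably save more.

In this work, we determine the optimal saving. Our approach resembles the interference cancellation scheme of Ganesan and Rajan \cite{GaR} for the $2\times2$ $X$ Network, which extends that of Li, Jafarkhani and Jafar \cite{LJJ}. That scheme combines precoding by an inverse, cancellation by conjugation, and layers of repeated Alamouti blocks. Here, similar devices handle the interference among the symbols of a single-user code. Our contributions are the following.

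\begin{itemize}
\item We construct NVD codes of every rate up to $M$ whose GDL decoding exponent is $K-2M$, for even $M$ and $K\geq4M$ (Theorem \ref{thm2} in Section \ref{sec4}).
\item We prove that the two largest of $g$ non-interfering groups in an NVD code have sizes satisfying $d_1d_2\leq2^{2-g}M^2$ (Theorem \ref{thm3} in Section \ref{sec5}). The same holds for every code from a division algebra.
\item We deduce that the minimum fast-decoding exponent is $K-\frac{3M}{2}$ for even $M$ and $K-M$ for odd $M$, and that the minimum GDL exponent is $K-2M$ for even $M$ (Theorem \ref{thm4} and Corollary \ref{cor1} in Section \ref{sec5}).
\end{itemize}

As in \cite{BMS}, the lower bounds concern decoders that exploit orthogonality of weight matrices. They are not bounds on arbitrary algorithms, or on the average behavior of a sphere decoder.

Section \ref{sec2} sets up the model, and Section \ref{sec3} reviews the two decoders and the scheme of \cite{GaR}. The codes are constructed in Section \ref{sec4} and proved optimal in Section \ref{sec5}. Section \ref{sec6} compares the results with earlier ones, and Section \ref{sec7} lists what remains open.

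{\em Notations:} We write $j=\sqrt{-1}$. The conjugate of $x$ is $\overline{x}$. The conjugate transpose and the Frobenius norm of $A$ are $A^H$ and $\|A\|$. The algebra of $a\times a$ complex matrices is $\mathrm{Mat}_a$. All algebras contain the identity. If a subspace $W$ is invariant under an algebra $\mathcal A$, then $\mathcal A|_W$ is the algebra of restrictions to $W$. Dimensions are over $\mathbb C$ unless stated otherwise.

\section{System Model}\label{sec2}
A transmitter with $M\geq2$ antennas uses a quasi-static channel for $M$ time slots. The receiver knows the channel matrix $H$ and observes
\begin{align}
Y=HX+Z,\qquad X=X(s)=\sum_{i=1}^{K}s_iA_i,
\end{align}
where $Z$ is white Gaussian noise. The \emph{weight matrices} $A_i\in\mathrm{Mat}_M$ are linearly independent over $\mathbb R$, so $K\leq2M^2$. The symbols $s_i$ take values independently from $q$-PAM. Any rotation of the constellation is absorbed into the weight matrices. The rate is $\frac{K}{2M}$ complex symbols per channel use.

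\begin{definition}
For an integer $R\geq1$, let $\delta(R)$ be the minimum of $|\det X(s)|$ over non-zero $s\in\mathbb Z^K$ with all $|s_i|\leq R$. The code has \emph{decay order} $\eta\geq0$ if $\delta(R)\geq cR^{-\eta}$ for some $c>0$ and all $R$. It has the \emph{NVD property} if it has decay order $0$.
\end{definition}

\begin{definition}
The code is a \emph{division algebra code} if all $A_i$ lie in a division algebra $\mathcal D\subset\mathrm{Mat}_M$ of dimension $M^2$ over its center $\mathbb F I$, where $\mathbb F$ is a subfield of $\mathbb C$. In this case $\mathcal D\otimes_{\mathbb F}\mathbb C=\mathrm{Mat}_M$.
\end{definition}

For both kinds of codes, every $A_i$ is invertible. The ML metric expands as
\begin{align}
\nonumber
\|Y-HX\|^2={}&\|Y\|^2-2\sum_i s_i\,\mathrm{Re}\tr(HA_iY^H)\\
\label{eqn-metric}
&+\frac12\sum_{i,k}s_is_k\tr\!\big(H(A_iA_k^H+A_kA_i^H)H^H\big).
\end{align}
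We call $A$ and $B$ \emph{orthogonal} if $AB^H+BA^H=0$. The term $s_is_k$ is absent from (\ref{eqn-metric}) for all $H$ exactly when $A_i$ and $A_k$ are orthogonal. Two sets of matrices are orthogonal if each member of one is orthogonal to each member of the other. A \emph{group} is a non-empty set of weight matrices.

\section{Background - Fast Decoding, GDL Decoding and Alamouti-Based Cancellation}\label{sec3}

\subsection{Review of Fast Decoding}
Partition the weight matrices into a possibly empty set $\Gamma_0$ and mutually orthogonal groups $\Gamma_1,\dots,\Gamma_g$. For each value of the symbols in $\Gamma_0$, the metric can be minimized over each group separately. The \emph{fast-decoding exponent} is
\begin{align}
e_F=\min\Big(|\Gamma_0|+\max_{k\geq1}|\Gamma_k|\Big),
\end{align}
where the minimum is over all such partitions. The following bounds are quoted for comparison and are not used in our proofs.

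\begin{theorem}\cite{BMS}\label{thm1}
If the weight matrices are invertible and $K=2M^2$, then $e_F\geq M^2+1$. A division algebra code has at most four mutually orthogonal groups, and hence $e_F\geq\lceil K/4\rceil$.
\end{theorem}

\subsection{Review of GDL Decoding}
A \emph{junction tree} for the code is a tree whose nodes carry sets of weight matrices, called \emph{bags}, with two properties.
\begin{itemize}
\item The bags containing any given $A_i$ form a non-empty connected subtree.
\item Any two non-orthogonal weight matrices lie in a common bag.
\end{itemize}
Passing messages on such a tree minimizes (\ref{eqn-metric}) with $O(q^b)$ operations, where $b$ is the size of the largest bag \cite{NaR1}. The \emph{GDL exponent} $e_G$ is the least possible $b$.

The bags $\Gamma_0\cup\Gamma_k$, arranged on a path, show that $e_G\leq e_F$. Decoders that apply conditioning recursively inside the groups \cite{JiR} also correspond to junction trees.

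\subsection{Review of Alamouti-Based Cancellation}
An Alamouti block has the form
$\left[\begin{smallmatrix}x&y\\-\overline y&\overline x\end{smallmatrix}\right]$.
In \cite{LJJ,GaR}, each transmitter precodes with the inverse of its channel to the unintended receiver. The interference then falls into a fixed space of matrices made of such blocks, and is cancelled by adding conjugates of received entries. The code used in \cite{GaR} has two layers of Alamouti blocks, separated by a scalar $e^{j\theta}$ that is chosen to keep the determinants non-zero. The receiver eliminates the unwanted blocks one at a time.

Our codes in Section \ref{sec4} also have two such layers, but the scalar is purely imaginary. This makes the layers partly orthogonal to each other.

Our bounds in Section \ref{sec5} start from the inverse. If $A$ is invertible, then $B$ is orthogonal to $A$ exactly when
\begin{align}\label{eqn-skew}
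A^{-1}B+(A^{-1}B)^H=0.
\end{align}
Thus, precoding with $A^{-1}$ moves every group orthogonal to $A$ into one fixed space, the skew-Hermitian matrices. This normalization is classical in Hurwitz-Radon theory and is also used in \cite{BMS}. The new step is to combine it with the determinant.

\section{Codes from Repeated Alamouti Blocks}\label{sec4}
We use the cyclic algebra construction of NVD codes \cite{KiR,EKP}. The Alamouti structure is obtained as in \cite{VHO}, from a cyclic field over $\mathbb Q$ that contains complex conjugation in its Galois group. We then adjoin an imaginary scalar.

Choose a prime $\ell\equiv1\pmod M$, with $(\ell-1)/M$ odd if $M$ is even. Choose a prime $p$ that is a primitive root modulo $\ell$. Both exist by Dirichlet's theorem. Let $L_0$ be the subfield of degree $M$ of $\mathbb Q(e^{2\pi j/\ell})$, and let $\sigma$ generate its Galois group. Put
\begin{align*}
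\omega=j\sqrt{4p-1},\qquad E=\mathbb Q(\omega),\qquad L=L_0(\omega).
\end{align*}
The prime $p$ is inert in $L_0$. It splits in $E$, because $E$ is generated by a root of $x^2-x+p$, which has distinct roots modulo $p$. Hence $L_0\cap E=\mathbb Q$, and $\sigma$ extends to a generator of the Galois group of $L/E$. For $x\in L$, define
\begin{align*}
D(x)&=\diag\big(x,\sigma(x),\dots,\sigma^{M-1}(x)\big),\\
\Pi&=p^{1/M}\begin{bmatrix}0&I_{M-1}\\-1&0\end{bmatrix}.
\end{align*}
Then $\Pi D(x)=D(\sigma(x))\Pi$ and $\Pi^M=-pI$.

{\em Even $M=2m$:} Since $(\ell-1)/M$ is odd, $\sigma^m$ is complex conjugation on $L_0$. For $x,y\in L_0$, the matrix $D(x)+D(y)\Pi^m$ therefore consists of $m$ Alamouti blocks. The block on rows and columns $i,i+m$ is
\begin{align}\label{eqn-block}
\begin{bmatrix}
\sigma^{i-1}(x)&\sqrt p\,\sigma^{i-1}(y)\\
-\sqrt p\,\overline{\sigma^{i-1}(y)}&\overline{\sigma^{i-1}(x)}
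\end{bmatrix}.
\end{align}
Let $f_1,\dots,f_m$ be an integral basis of $L_0\cap\mathbb R$. Let $\xi\neq0$ be an algebraic integer in $L_0$ with $\overline\xi=-\xi$. Put
\begin{align*}
T_0=I,\quad T_1=D(\xi),\quad T_2=\Pi^m,\quad T_3=D(\xi)\Pi^m,
\end{align*}
and define, for $c=0,1,2,3$,
\begin{align}
\mathcal P_c=\{D(f_i)T_c:1\leq i\leq m\},\qquad\mathcal N_c=\omega\mathcal P_c.
\end{align}
The sets $\mathcal P_c\Pi^k$ and $\mathcal N_c\Pi^k$, for $0\leq k<m$, contain $2M^2$ matrices in all.

{\em Odd $M$:} Now $L_0$ is totally real. Let $f_1,\dots,f_M$ be an integral basis of $L_0$, and put $\mathcal P=\{D(f_i):1\leq i\leq M\}$ and $\mathcal N=\omega\mathcal P$. The sets $\mathcal P\Pi^k$ and $\mathcal N\Pi^k$, for $0\leq k<M$, again contain $2M^2$ matrices.

\begin{theorem}\label{thm2}
Any $K$ of these $2M^2$ matrices define a division algebra code with $\delta(R)\geq1$ for all $R$. Moreover:
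\begin{enumerate}
\item If $M$ is even and all $\mathcal P_c$ are included, then $e_F\leq K-\frac{3M}{2}$.
\item If $M$ is even and all $\mathcal P_c$ and $\mathcal N_c$ are included, then $e_G\leq K-2M$.
\item If $M$ is odd and $\mathcal P$ and $\mathcal N$ are included, then $e_F\leq K-M$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{appen_thm2}.
\end{IEEEproof}

The decoder behind the second statement works as follows. Fix the $K-4M$ symbols outside the two layers. Let $x_c$ and $y_c$ be the symbol vectors of $\mathcal P_c$ and $\mathcal N_c$, each of length $m$. The proof shows that $x_c$ interferes neither with the other $x_{c'}$ nor with $y_c$. So the metric has the form
\begin{align*}
\psi(y_0,y_1,y_2,y_3)+\sum_{c=0}^{3}\psi_c\big(x_c,(y_{c'})_{c'\neq c}\big).
\end{align*}
For each $c$, eliminate $x_c$ by tabulating $\min_{x_c}\psi_c$ as a function of the three vectors $y_{c'}$. Then minimize $\psi$ plus the four table entries over $y_0,\dots,y_3$. Each of these five steps costs $O(q^{4m})$, so the total is $O(q^{K-4M}q^{4m})=O(q^{K-2M})$.

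\section{Lower Bounds on the Decoding Exponents}\label{sec5}
Throughout this section, the code either has decay order $\eta$, in which case we set $\nu=M+\eta$, or is a division algebra code, in which case we set $\nu=M$. For NVD codes, $\nu=M$ as well.

For a group $\Gamma$ and a member $B\in\Gamma$, let $\mathcal A(\Gamma,B)$ be the complex algebra generated by $\{AB^{-1}:A\in\Gamma\}$. The first lemma turns orthogonality into commutation.

\begin{lemma}\label{lem1}
Let $\Gamma_1,\Gamma_2$ be orthogonal groups, and let $B_k\in\Gamma_k$. Then $\mathcal A(\Gamma_1,B_1)$ and $\mathcal A(\Gamma_2,B_2)$ commute elementwise. With $\Omega=B_1B_2^H$, the map $\tau(U)=\Omega U^H\Omega^{-1}$ is a conjugate-linear, product-reversing involution that fixes $AB_k^{-1}$ for every $A\in\Gamma_k$.
\end{lemma}
\begin{IEEEproof}
Given in Appendix \ref{appen_lem1}.
\end{IEEEproof}

The second lemma says that a group cannot be large if its algebra is small on even one invariant subspace. Its proof adapts the pigeonhole argument used for multiuser codes in \cite{LVL}.

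\begin{lemma}\label{lem2}
Let $\Gamma$ be a group that is orthogonal to some other group, let $B\in\Gamma$, and let $\mathcal A=\mathcal A(\Gamma,B)$. For every non-zero $\mathcal A$-invariant subspace $W\subseteq\mathbb C^M$,
\begin{align}\label{eqn-lem2}
|\Gamma|\leq\nu\,\frac{\dim\mathcal A|_W}{\dim W}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Given in Appendix \ref{appen_lem2}.
\end{IEEEproof}

Commuting algebras cannot both be large on a suitably chosen common invariant subspace. Each further group costs another factor of two.

\begin{theorem}\label{thm3}
Let $g\geq2$ mutually orthogonal groups have sizes $d_1\geq d_2\geq\dots\geq d_g$. Then
\begin{align}\label{eqn-pair}
d_1d_2\leq2^{2-g}\nu^2.
\end{align}
If $g\geq3$, then $M$ is even and $d_3\leq\nu/2$.
\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{appen_thm3}.
\end{IEEEproof}

\begin{theorem}\label{thm4}
We have $e_F\geq K-\frac{3\nu}{2}$ and $e_G\geq K-2\nu$. If $M$ is odd, then $e_F\geq K-\nu$.
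\end{theorem}
\begin{IEEEproof}
Given in Appendix \ref{appen_thm4}.
\end{IEEEproof}

Theorems \ref{thm2} and \ref{thm4} together give the main result.

\begin{corollary}\label{cor1}
Among all $M\times M$ NVD codes with $K$ real symbols, $2M\leq K\leq2M^2$,
\begin{align*}
\min e_F=\begin{cases}K-\frac{3M}{2},&M\text{ even},\\ K-M,&M\text{ odd}.\end{cases}
\end{align*}
If $M$ is even and $4M\leq K\leq2M^2$, then
\begin{align*}
\min e_G=K-2M.
\end{align*}
The same minima hold among division algebra codes.
\end{corollary}

Theorem \ref{thm3} also limits multigroup decodable codes, for which $\Gamma_0$ is empty.

\begin{corollary}\label{cor2}
If all the weight matrices of an NVD code split into $g\geq2$ mutually orthogonal groups of equal size, then the rate is at most one.
\end{corollary}
\begin{IEEEproof}
With groups of size $d$, the rate is $\frac{gd}{2M}$. For $g=3$, the bound $d\leq M/2$ gives rate at most $\frac34$. For $g\neq3$, (\ref{eqn-pair}) gives rate at most $g2^{-g/2}\leq1$.
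\end{IEEEproof}

\section{Comparison with Known Codes and Bounds}\label{sec6}
Table \ref{tab1} compares Corollary \ref{cor1} with Theorem \ref{thm1}. At full rate, the earlier bound allowed nearly half of the $2M^2$ symbols to be saved. The optimal saving is only linear in $M$.

\begin{table}[htbp]
\centering
\caption{Decoding exponents of NVD and division algebra codes.}
\label{tab1}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$&$K$&Bound on $e_F$ in \cite{BMS}&Minimum $e_F$&Minimum $e_G$\\
\hline
2&8&5&5&4\\
3&18&10&15&12 to 15\\
4&16&4 (division algebras)&10&8\\
4&32&17&26&24\\
6&72&37&63&60\\
8&128&65&116&112\\
\hline
\end{tabular}
\end{table}

The S-R code is optimal among NVD codes for fast decoding, but not among those decoded by the GDL. To see an explicit improvement, take $M=4$, $\ell=5$ and $p=2$. Let $\zeta=e^{2\pi j/5}$ and $\sigma(\zeta)=\zeta^2$. After reordering the antennas and time slots, the rate-two code of Section \ref{sec4} is $\diag(X_0,X_1)$ with
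\begin{align*}
X_i&=\Lambda\big(\sigma^i(x_1),\sigma^i(x_2)\big)+j\sqrt7\,\Lambda\big(\sigma^i(x_3),\sigma^i(x_4)\big),\\
\Lambda(x,y)&=\begin{bmatrix}x&\sqrt2\,y\\-\sqrt2\,\overline y&\overline x\end{bmatrix}.
\end{align*}
Each $x_k$ carries four PAM symbols along the basis $1,f,\xi,f\xi$, where $f=\zeta+\zeta^{-1}$ and $\xi=\zeta-\zeta^{-1}$. With $Q=q^2$, this code is ML decodable in $O(Q^4)$ operations.

In fast decoding, one PAM symbol of each group can be found by rounding. This lowers the exponent by one and gives the figure $O(Q^{4.5})$ for the S-R code \cite{SrR1}. For every even $M\geq4$ we have $K-2M<K-\frac{3M}{2}-1$. So, at rates of two or more, our codes have a smaller exponent than any fast-decoded NVD code, even one that uses rounding. We have not optimized their shaping or coding gain, and we make no claim about error rates at finite SNR.

The hypothesis on the determinant cannot be dropped. The two-group decodable codes of \cite{NaR2} have $d_1=d_2=\frac{M^2}{4}+1$. Theorem \ref{thm3} shows that no lattice chosen inside these groups can have decay order less than $\frac{M^2}{4}+1-M$.

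\section{Conclusion}\label{sec7}
The minimum fast-decoding exponent of square NVD codes was determined for every number of antennas, at all rates of at least one. The minimum GDL exponent was determined for every even number of antennas, at all rates of at least two. For even $M$, repeated Alamouti blocks attain both.

Some cases are not settled here. For odd $M$, we only know that the minimum GDL exponent lies between $K-2M$ and $K-M$. For recursive conditional decoders and even $M$, the minimum lies between $K-2M$ and $K-\frac{3M}{2}$. It would also be useful to find codes with $e_G=K-2M$ that have cubic shaping and a large coding gain.

\appendices

\section{Proof of Theorem \ref{thm2}}\label{appen_thm2}
\begin{IEEEproof}
The set $\mathcal D=\bigoplus_{k=0}^{M-1}D(L)\Pi^k$ is the cyclic algebra $(L/E,\sigma,-p)$, with center $E$ and dimension $M^2$ over $E$. By Wedderburn's criterion \cite[Ch. 15]{Pie}, it is a division algebra if $(-p)^k$ is not a norm from $L$ to $E$ for any $1\leq k<M$.

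Let $\mathfrak p$ be a prime of $E$ above $p$. Since $p$ splits in $E$ and is inert in $L_0$, we have $v_{\mathfrak p}(p)=1$, and $\mathfrak p$ is inert in $L$. Hence $v_{\mathfrak p}$ of every norm is a multiple of $M$, and the criterion holds.

The $2M^2$ listed matrices form a $\mathbb Q$-basis of $\mathcal D$. As $\mathcal D\otimes_{\mathbb Q}\mathbb R=\mathcal D\otimes_E\mathbb C=\mathrm{Mat}_M$, they are linearly independent over $\mathbb R$. Let $X$ be a non-zero integer combination of them. Then $\det X$ is the reduced norm of $X$, so it is a non-zero element of $E$. It is an algebraic integer, because all entries of $X$ are. Since $E$ is imaginary quadratic, $|\det X|\geq1$.

Let $M$ be even. On each block in (\ref{eqn-block}), every $D(f_i)$ is a real scalar, and $T_0,\dots,T_3$ are real multiples of
\begin{align*}
\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad
\begin{bmatrix}j&0\\0&-j\end{bmatrix},\quad
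\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
\begin{bmatrix}0&j\\j&0\end{bmatrix}.
\end{align*}
So, for $A\in\mathcal P_c$ and $B\in\mathcal P_{c'}$, the matrix $AB^H$ is skew-Hermitian if $c\neq c'$, and Hermitian if $c=c'$. The first fact shows that the four groups $\mathcal P_c$ are mutually orthogonal. Each has size $m$, which proves statement 1. Since $\omega$ is purely imaginary, the second fact shows that $\mathcal P_c$ is orthogonal to $\mathcal N_c$.

Let $\mathcal O$ consist of the $K-4M$ weight matrices outside the $\mathcal P_c$ and $\mathcal N_c$. Form a star with the bags
\begin{align*}
\text{center: }&\mathcal O\cup\mathcal N_0\cup\mathcal N_1\cup\mathcal N_2\cup\mathcal N_3,\\
\text{leaf $c$: }&\mathcal O\cup\mathcal P_c\cup\bigcup_{c'\neq c}\mathcal N_{c'}.
\end{align*}
By the orthogonality just shown, this is a junction tree. Every bag has size $K-4M+4m=K-2M$, which proves statement 2.

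If $M$ is odd, the matrices in $\mathcal P$ are real and diagonal. So $\mathcal P$ is orthogonal to $\omega\mathcal P$. Both groups have size $M$, which proves statement 3.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem1}}\label{appen_lem1}
\begin{IEEEproof}
The matrix $\Omega$ is invertible and skew-Hermitian. Hence $\tau$ is a conjugate-linear, product-reversing involution.

Let $U=AB_1^{-1}$ and $V=A'B_2^{-1}$, with $A\in\Gamma_1$ and $A'\in\Gamma_2$. By orthogonality,
\begin{align*}
U\Omega=AB_2^H,\qquad\Omega V^H=B_1A'^H,\qquad U\Omega V^H=AA'^H
\end{align*}
are all skew-Hermitian. The first gives $U\Omega=\Omega U^H$, and the second gives $V\Omega=\Omega V^H$. So $\tau$ fixes $U$ and $V$. The third then gives
\begin{align*}
UV\Omega=U\Omega V^H=-(U\Omega V^H)^H=V\Omega U^H=VU\Omega.
\end{align*}
Thus the generators of the two algebras commute.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem2}}\label{appen_lem2}
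\begin{IEEEproof}
Let $d=|\Gamma|$, and let $U_1,\dots,U_d$ be the matrices $AB^{-1}$ with $A\in\Gamma$. By Lemma \ref{lem1}, $\tau$ fixes each $U_i$, and so maps $\mathcal A$ onto itself.

Let $\pi_1,\dots,\pi_r$ be the distinct composition factors of the $\mathcal A$-module $\mathbb C^M$. Let $\pi_k$ have dimension $a_k$ and multiplicity $\mu_k$. By Wedderburn's structure theory \cite{Pie}, $(\pi_1,\dots,\pi_r)$ maps $\mathcal A$ onto $\prod_k\mathrm{Mat}_{a_k}$, and its kernel is the radical of $\mathcal A$. For $U\in\mathcal A$,
\begin{align}\label{eqn-trdet}
\tr U=\sum_k\mu_k\tr\pi_k(U),\quad\det U=\prod_k\det\pi_k(U)^{\mu_k}.
\end{align}

It suffices to prove that
\begin{align}\label{eqn-ratio}
d\mu_k\leq\nu a_k\quad\text{for every }k.
\end{align}
Indeed, if $J_W$ indexes the composition factors that occur in $W$, then (\ref{eqn-ratio}) gives
\begin{align*}
d\dim W\leq\sum_{k\in J_W}d\mu_ka_k\leq\nu\sum_{k\in J_W}a_k^2\leq\nu\dim\mathcal A|_W.
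\end{align*}

\textit{Case $1$: The code has decay order $\eta$.} The involution $\tau$ preserves the radical. So it acts on $\prod_k\mathrm{Mat}_{a_k}$ and permutes the factors. Fix an orbit $J$ of this permutation, and let $t=|J|\in\{1,2\}$.

The factors in $J$ have the same size $a$. They also have the same multiplicity $\mu$. To see this, take $U\in\mathcal A$ that maps to the identity of one factor in $J$ and to zero in all other factors, and apply (\ref{eqn-trdet}) to the identity $\tr\tau(U)=\overline{\tr U}$.

Let $\varphi=(\pi_k)_{k\in J}$, and let $U(s)=\sum_is_iU_i$ for $s\in\mathbb R^d$. Then $\varphi(U(s))$ lies in the fixed set of a conjugate-linear involution of $\prod_{k\in J}\mathrm{Mat}_a$. This set is a real vector space of dimension $\rho=ta^2$. Put $w=ta\mu$. Below, $C_1,\dots,C_4$ are constants independent of $s$ and $R$. By (\ref{eqn-trdet}),
\begin{align}\label{eqn-detbound}
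|\det U(s)|\leq C_1\|\varphi(U(s))\|^{w}\,\|s\|^{M-w}.
\end{align}

The images of the $(R+1)^d$ points of $\{0,\dots,R\}^d$ lie in a $\rho$-dimensional cube of side $C_2R$. Cut this cube into $\lfloor R^{d/\rho}\rfloor^\rho\leq R^d$ equal subcubes. Two of the points have images in the same subcube. Their difference $s$ is a non-zero integer vector with $|s_i|\leq R$ and
\begin{align*}
\|\varphi(U(s))\|\leq C_3R^{1-d/\rho}.
\end{align*}
The matrix $U(s)B$ is the corresponding integer combination of weight matrices. So (\ref{eqn-detbound}) gives
\begin{align*}
\delta(R)\leq C_4R^{M-wd/\rho}.
\end{align*}
Letting $R\to\infty$, we get $wd/\rho\leq M+\eta$. Since $w/\rho=\mu/a$, this is (\ref{eqn-ratio}).

\textit{Case $2$: The code is a division algebra code.} Applying $\tau$ to a complex linear relation among the $U_i$ conjugates its coefficients. As the $U_i$ are independent over $\mathbb R$, they are therefore independent over $\mathbb C$. Hence $d\leq\dim\mathcal A$.

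The $\mathbb F$-algebra $\mathcal A_{\mathbb F}$ generated by the $U_i$ lies in $\mathcal D$ and has finite dimension, so it is a division algebra. Thus $\mathcal D$ is a free left $\mathcal A_{\mathbb F}$-module. Extend scalars to $\mathbb C$. Then $\mathcal A=\mathcal A_{\mathbb F}\otimes_{\mathbb F}\mathbb C$ is semisimple, and $\mathrm{Mat}_M$ is a free $\mathcal A$-module of rank $M^2/\dim\mathcal A$.

As a left module, $\mathrm{Mat}_M$ is a sum of $M$ copies of $\mathbb C^M$. Counting the multiplicity of $\pi_k$ in both ways gives $M\mu_k=a_kM^2/\dim\mathcal A$. Hence $d\mu_k\leq\mu_k\dim\mathcal A=Ma_k$, which is (\ref{eqn-ratio}).
\end{IEEEproof}

\section{Proof of Theorem \ref{thm3}}\label{appen_thm3}
\begin{IEEEproof}
Let $\Gamma_k$ be the group of size $d_k$, and choose $B_k\in\Gamma_k$. Precode the whole code with $B_1^{-1}$. This preserves orthogonality, the decay order, and membership in $\mathcal D$. So we may assume $B_1=I$.

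Put $\mathcal A_k=\mathcal A(\Gamma_k,B_k)$. By Lemma \ref{lem1}, these algebras commute with each other. We use the following standard fact \cite{Pie}. A minimal non-zero subspace invariant under several commuting complex algebras is a tensor product with one factor for each algebra, and each algebra acts as the full matrix algebra of its own factor.

\textit{Step $1$: Proof of (\ref{eqn-pair}) for $g=2$.} Let $W=\mathbb C^{a_1}\otimes\mathbb C^{a_2}$ be a minimal non-zero subspace invariant under $\mathcal A_1$ and $\mathcal A_2$. Lemma \ref{lem2} gives $d_1\leq\nu a_1/a_2$ and $d_2\leq\nu a_2/a_1$. So $d_1d_2\leq\nu^2$.

\textit{Step $2$: Proof of (\ref{eqn-pair}) for $g\geq3$.} By (\ref{eqn-skew}), the members of $\Gamma_2,\dots,\Gamma_g$ are skew-Hermitian. Orthogonality then says that members of two different groups among these anticommute. Taking determinants in $B_2B_3=-B_3B_2$ shows that $M$ is even.

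For $k\geq3$, put $F_k=B_kB_2^{-1}$. Let $\mathcal B$ be the algebra generated by $\mathcal A_2$ and $F_3,\dots,F_g$. It contains each $F_k^{-1}$, since the inverse of a matrix is a polynomial in that matrix. Lemma \ref{lem1}, applied to $\Gamma_1$ and $\Gamma_2\cup\dots\cup\Gamma_g$, shows that $\mathcal B$ commutes with $\mathcal A_1$.

For $A\in\Gamma_2$ and $U=AB_2^{-1}$, anticommutation gives
\begin{align*}
F_k^H=B_2^{-1}B_k=-F_k,\qquad U^H=B_2^{-1}A=F_3UF_3^{-1}.
\end{align*}
So $\mathcal B$ is closed under conjugate transposition, and is therefore semisimple.

For $k\geq3$, let $\theta_k(V)=B_kVB_k^{-1}$. By anticommutation, $\theta_k$ fixes $\mathcal A_2$ elementwise, fixes $F_i$ for $i\neq k$, and sends $F_k$ to $-F_k$. Hence $\theta_k$ is an automorphism of $\mathcal B$ of order two. All the $\theta_k$ agree on the center of $\mathcal B$, because $B_kB_3^{-1}=F_kF_3^{-1}\in\mathcal B$.

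Take a minimal central idempotent $\varepsilon$ of $\mathcal B$. Let $P$ be the sum of the $t\in\{1,2\}$ distinct idempotents among $\varepsilon$ and $\theta_3(\varepsilon)$. Then $\theta_k(P)=P$ for every $k\geq3$. Let $W$ be the range of $P$. It is invariant under $\mathcal B$ and under $\mathcal A_1$.

The $t$ idempotents are conjugate by $B_3$. So their simple factors are isomorphic to the same $\mathrm{Mat}_b$, and their ranges have the same dimension $ab$ for some integer $a$. On each of these ranges, $\mathcal A_1$ acts inside the commutant of $\mathrm{Mat}_b$, which is $\mathrm{Mat}_a$. Thus
\begin{align}\label{eqn-dims}
\dim W=tab,\quad\dim\mathcal BP=tb^2,\quad\dim\mathcal A_1|_W\leq ta^2.
\end{align}

For $S\subseteq\{3,\dots,g\}$, let $F_S$ be the product of the $F_k$, $k\in S$, in increasing order. The subspace $\mathcal A_2F_SP$ of $\mathcal BP$ has dimension $\dim\mathcal A_2|_W$, because $F_S$ is invertible and commutes with $P$. On this subspace, $\theta_k$ acts as $-1$ if $k\in S$, and as $+1$ otherwise. The $2^{g-2}$ subspaces thus lie in distinct joint eigenspaces, and their sum is direct. Hence
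\begin{align}\label{eqn-A2}
2^{g-2}\dim\mathcal A_2|_W\leq tb^2.
\end{align}
Lemma \ref{lem2}, with (\ref{eqn-dims}) and (\ref{eqn-A2}), now gives
\begin{align*}
d_1d_2\leq\nu^2\,\frac{ta^2\cdot2^{2-g}tb^2}{(tab)^2}=2^{2-g}\nu^2.
\end{align*}

\textit{Step $3$: Proof that $d_3\leq\nu/2$.} It suffices to show $d_k\leq\nu/2$ for some $k\leq3$. Let $W=\mathbb C^{a_1}\otimes\mathbb C^{a_2}\otimes\mathbb C^{a_3}$ be a minimal non-zero subspace invariant under $\mathcal A_1,\mathcal A_2,\mathcal A_3$. Suppose first that $\max_ia_i\geq2$, and choose $k$ with $a_k$ smallest. By Lemma \ref{lem2},
\begin{align*}
d_k\leq\frac{\nu a_k^2}{a_1a_2a_3}\leq\frac{\nu}{\max_ia_i}\leq\frac\nu2.
\end{align*}

Otherwise, $W$ is spanned by a common eigenvector $v$. Let $W_k$ be the space of all vectors on which $\mathcal A_k$ acts by the same scalars as on $v$. Then $\dim\mathcal A_k|_{W_k}=1$. So, if $W_1$ or $W_2$ has dimension at least two, Lemma \ref{lem2} finishes the proof.

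Suppose instead that $W_1=W_2=\mathbb Cv$. By Lemma \ref{lem1}, applied to $\Gamma_1$ and $\Gamma_2\cup\Gamma_3$, the matrix $B_2B_3^{-1}$ commutes with $\mathcal A_1$. It therefore preserves $W_1$. Likewise, $B_1B_3^{-1}$ preserves $W_2$. With $u=B_3^{-1}v$, we obtain $B_ku=\lambda_kv$ for $k=1,2,3$, where $\lambda_k\neq0$.

For $i\neq k$, the ratio $\lambda_k/\lambda_i$ is an eigenvalue of $B_i^{-1}B_k$, which is skew-Hermitian by (\ref{eqn-skew}). So $\lambda_1/\lambda_2$, $\lambda_2/\lambda_3$ and $\lambda_1/\lambda_3$ are all non-zero and purely imaginary. This is impossible, since the third is the product of the first two.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm4}}\label{appen_thm4}
\begin{IEEEproof}
\textit{Fast decoding:} A partition with $g=1$ has exponent $K$. A partition with $g\geq2$ groups of sizes $d_1\geq\dots\geq d_g$ has exponent $K-(d_2+\dots+d_g)$. By (\ref{eqn-pair}), $d_2\leq2^{1-g/2}\nu$. Hence
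\begin{align*}
d_2+\dots+d_g\leq(g-1)2^{1-g/2}\nu.
\end{align*}
The coefficient of $\nu$ equals $1$, $\sqrt2$ and $\frac32$ for $g=2,3,4$, and decreases from then on. For odd $M$, Theorem \ref{thm3} allows only $g\leq2$. This proves both bounds on $e_F$.

\textit{GDL decoding:} Take any junction tree. For adjacent nodes $u,v$, let $\Gamma(u,v)$ be the set of weight matrices that occur only in bags on the $v$ side of the edge $uv$. No member of $\Gamma(u,v)$ shares a bag with a member of $\Gamma(v,u)$, so these two sets are orthogonal. At least one of them has size at most $\nu$. This is trivial if one is empty, and follows from (\ref{eqn-pair}) otherwise.

Direct the edge towards $u$ if $|\Gamma(u,v)|\leq\nu$, choosing either direction if both are allowed. A finite directed tree has a node $u$ with no outgoing edge. The non-empty sets $\Gamma(u,v)$, with $v$ adjacent to $u$, partition the weight matrices outside the bag of $u$. They are mutually orthogonal, and each has size at most $\nu$.

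Write their sizes as $\nu x_1,\dots,\nu x_g$, with $1\geq x_1\geq\dots\geq x_g$. We show that $\sum_kx_k\leq2$. This is immediate for $g\leq2$.

For $g=3$, Theorem \ref{thm3} gives $x_1x_2\leq\frac12$ and $x_3\leq\frac12$. If $x_1\leq\frac12$, the sum is at most $\frac32$. Otherwise it is at most $x_1+\frac{1}{2x_1}+\frac12$. This function is convex on $[\frac12,1]$ and equals $2$ at both endpoints.

For $g\geq4$, put $c=2^{1-g/2}$. Then $x_1x_2\leq c^2$ and $gc\leq2$. If $x_1\leq c$, the sum is at most $gc$. Otherwise it is at most $x_1+(g-1)c^2/x_1$. This function is convex on $[c,1]$, and its endpoint values are $gc\leq2$ and $1+(g-1)c^2\leq\frac74$.

Thus at most $2\nu$ weight matrices lie outside the bag of $u$, and $e_G\geq K-2\nu$.
\end{IEEEproof}

\end{document}
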